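\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb, mathrsfs, a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\co}{\mathfrak{c}_{0}}
\newcommand{\op}{\operatorname}
\newcommand{\Com}{\op{Com}}
\newcommand{\Diag}{\op{Diag}}
\newcommand{\ag}{\hat{\alpha}_g}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{propositionalph}[theoremalph]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Hadamard's Inequality and Pietsch's Correspondence]{Hadamard's Inequality and\\ Pietsch's Correspondence for Weak Lorentz Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

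\begin{document}

\begin{abstract}
We give a short proof of the spectral form of Pietsch's correspondence for traces on weak Lorentz ideals, stated by Ponge and Tian. The analytic input is one inequality between the eigenvalues and the diagonal entries of a matrix, which follows from Hadamard's bound for determinants. The theorems of Pietsch, Kalton, Dykema--Kalton and Dykema--Figiel--Weiss--Wodzicki are not used. For discontinuous functionals the original statement needs a correction: the shift must carry a weight. We prove the corrected statement for all traces and determine exactly when the weight can be omitted. The description of positive normalized traces by Banach limits and the spectral characterizations of strong measurability and hypermeasurability follow in their original form.
\end{abstract}
\maketitle

\section{Introduction}

Ponge and Tian~\cite{PT} describe the traces on a weak Lorentz ideal in terms of dyadic sums of eigenvalues, and deduce a spectral characterization of strong measurability. Their work extends that of Semenov--Sukochev--Usachev--Zanin~\cite{SSUZ} on the weak trace-class $\sL_{1,\infty}$. It relies on the general theory of traces and commutators in operator ideals. The aim of this paper is to prove these results directly, starting from an inequality for finite matrices.

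\subsection{Pietsch's correspondence}
Let $\sH$ be a separable infinite-dimensional complex Hilbert space. We fix a continuous, ultimately monotonic function $g:[0,\infty)\to(0,\infty)$ such that
\[
 \lim_{t\to\infty}\frac{g(\lambda t)}{g(t)}=\frac1\lambda\quad(\lambda>0),
 \qquad G(t):=\int_0^t g(s)\,ds\longrightarrow\infty .
\]
The ideal $\sL_g$ consists of the compact operators $T$ whose singular values satisfy
\[
 \|T\|_g:=\sup_{j\geq0}\,g(j)^{-1}\mu_j(T)<\infty .
\]
A \emph{trace} is a linear functional on $\sL_g$, continuous or not, that vanishes on the span $\Com(\sL_g)$ of the commutators $[A,T]$ with $A$ bounded and $T\in\sL_g$. We write $\lambda(T)=(\lambda_j(T))_{j\geq0}$ for any list of the non-zero eigenvalues of $T$, with algebraic multiplicities, in order of non-increasing modulus. A finite list is completed by zeros.

For $m\geq 0$ put $\D_m=\{2^m-1,\ldots,2^{m+1}-2\}$ and $w_m=2^mg(2^m)$. We define the weighted dyadic averages, the shift, and the \emph{weighted shift} of a sequence by
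\[
 \ag(a)_m=\frac1{w_m}\sum_{j\in\D_m}a_j,\qquad (Sx)_m=x_{m-1},\qquad (S_gx)_m=\frac{w_{m-1}}{w_m}\,x_{m-1},
\]
where $(Sx)_0=(S_gx)_0=0$.

\begin{theoremalph}[see Theorem~\ref{thm:main}]\label{thm:A}
The formula
\begin{equation}\label{eq:phi}
 \varphi_\ell(T)=\ell\big(\ag(\lambda(T))\big),\qquad T\in\sL_g,
\end{equation}
defines a bijection $\ell\mapsto\varphi_\ell$ from the $S_g$-invariant linear functionals on $\ell_\infty$ onto the traces on $\sL_g$.
\end{theoremalph}

In~\cite[Theorem~4.14]{PT} this is stated with $S$ in place of $S_g$. For bounded functionals the two invariance conditions agree (Lemma~\ref{lem:bounded}). For unbounded functionals they differ, and \emph{the statement with $S$ is false in general}. Example~\ref{ex:counter} gives a counterexample with $g(t)=(t+1)^{-1}\log(t+2)$. The next result shows that Theorem~\ref{thm:A} contains the statement with $S$ whenever that statement is true.

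\begin{propositionalph}[see Proposition~\ref{prop:shift}]\label{prop:B}
Formula~\eqref{eq:phi} defines a trace for every $S$-invariant linear functional $\ell$ if and only if $\sum_m|w_{m-1}/w_m-1|<\infty$. In that case $S$ and $S_g$ have the same invariant functionals.
\end{propositionalph}

This condition holds for $g(t)=(t+1)^{-1}$, and it forces $\sL_g=\sL_{1,\infty}$.

\subsection{Positive traces and measurability}
Fix an orthonormal basis $(e_j)_{j\geq0}$ of $\sH$, and define $T_g$ by $T_ge_j=g(j)e_j$. A trace $\varphi$ is \emph{$g$-normalized} when $\varphi(T_g)=1$. The next two theorems contain Theorems~4.19, 5.3 and~3.5 of~\cite{PT}, which need no correction.

\begin{theoremalph}[see Theorem~\ref{thm:positive}]\label{thm:C}
The map $\theta\mapsto(\log2)^{-1}\varphi_\theta$ is a bijection from the Banach limits onto the positive $g$-normalized traces on $\sL_g$.
\end{theoremalph}

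Following~\cite{PT}, we call $T$ \emph{strongly measurable} with integral $c$ if $\varphi(T)=c$ for all positive $g$-normalized traces $\varphi$. If this holds for all $g$-normalized traces, then $T$ is called \emph{$g$-hypermeasurable}. Dixmier traces belong to both classes of traces, so in either case $c$ is the noncommutative integral of $T$.

\begin{theoremalph}[see Theorems~\ref{thm:strong} and~\ref{thm:hyper}]\label{thm:D}
Let $T\in\sL_g$ and $c\in\C$.
\begin{enumerate}
\item $T$ is strongly measurable with integral $c$ if and only if $\ag(\lambda(T))$ almost converges to $c\log2$.
\item If $t^{-1}=\op{O}(g(t))$, then $T$ is $g$-hypermeasurable with integral $c$ if and only if
\[
 \sum_{j<N}\lambda_j(T)=cG(N)+\op{O}(Ng(N)).
\]
\end{enumerate}
\end{theoremalph}

\subsection{Earlier work and the method of proof}
The main difficulty in Theorem~\ref{thm:A} is that~\eqref{eq:phi} is not visibly linear in $T$, especially for non-normal operators. The proof in~\cite{PT} combines Pietsch's construction of traces from dyadic representations~\cite{Pi} with the spectrality theorem of Dykema--Kalton~\cite{DK}. The latter splits an operator into a normal and a quasinilpotent part and applies Kalton's theorem~\cite{Ka}. That theorem in turn uses plurisubharmonic functions of operators and the commutator theorem of Dykema--Figiel--Weiss--Wodzicki~\cite{DFWW}. The proof for $\sL_{1,\infty}$ in~\cite{SSUZ} likewise quotes the vanishing of traces on quasinilpotent operators.

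For the decay rate $1/j$, and in the wider setting of Banach spaces, another route was recently found by Ara\'ujo--Pellegrino--Raposo--Santos~\cite{APRS} and N\'u\~nez-Alarc\'on--Pellegrino--Serrano-Rodr\'iguez~\cite{NPS}. They read eigenvalue sums off the first Fourier coefficient of the logarithm of a regularized determinant. The Fourier computation in Lemma~\ref{lem:key} is the same as theirs. To reach additivity up to a bounded error, \cite{NPS} then uses White's trace theorem, holomorphy of the determinant in several variables, the sub-mean inequality, and a stability result for the mean value property in $\mathbb{R}^4$.

Our observation is that, on a Hilbert space, Hadamard's inequality replaces all of those steps. It bounds $\log|\det(1+zT)|$ on the unit circle by an affine function of $z$ whose slope is a sum of \emph{diagonal entries} of $T$. Comparing Fourier coefficients then lets us replace the eigenvalues in~\eqref{eq:phi} by diagonal entries, and these are linear in $T$. Comparisons between eigenvalues and diagonal entries are known from Kalton--Lord--Potapov--Sukochev~\cite{KLPS} (see also~\cite{GU}). In~\cite{KLPS} they are consequences of Kalton's theorem, whereas here the comparison comes first.

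What remains is two elementary commutator identities. Both are known. One expresses the shift-invariance in Pietsch's approach, and the other is a rearrangement argument going back to Figiel (see~\cite{DFWW,Pi}). We include their proofs. Apart from Hadamard's inequality, we use only textbook facts on regular variation, compact operators and functionals on $\ell_\infty$.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the background. Section~\ref{sec:diag} compares eigenvalues with diagonal entries. Theorems~\ref{thm:A} and~\ref{thm:C} are proved in Section~\ref{sec:Pietsch}, and Theorem~\ref{thm:D} in Section~\ref{sec:meas}. Appendix~\ref{app:shift}, which these proofs do not need, contains the counterexample and Proposition~\ref{prop:B}.

\section{Preliminaries}\label{sec:prelim}
In this section we record the standard facts used later. The letter $C$ stands for positive constants depending only on $g$.

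\subsection{Functions of regular variation}
Since $g$ is continuous and positive, Potter's bounds~\cite[Theorem~1.5.6]{BGT} give
\begin{equation}\label{eq:Potter}
 C^{-1}\Big(\frac{s+1}{t+1}\Big)^{5/4}\leq\frac{g(t)}{g(s)}\leq C\Big(\frac{s+1}{t+1}\Big)^{3/4},\qquad 0\leq s\leq t.
\end{equation}
Thus $g(s)$ and $g(t)$ are comparable whenever $s+1$ and $t+1$ are. Moreover, there is $K>0$ such that
\begin{equation}\label{eq:K}
 \sum_{j<N}\log\Big(1+\frac{g(j)}{g(N)}\Big)+\frac12\sum_{j\geq N}\frac{g(j)^2}{g(N)^2}\leq K(N+1),\qquad N\geq0.
\end{equation}
Indeed, the terms of the two sums are at most $C(\frac{N+1}{j+1})^{1/2}$ and $C(\frac{N+1}{j+1})^{3/2}$, respectively.

Write $\gamma=(g(j))_{j\geq0}$. We have
\begin{equation}\label{eq:w}
 \frac{w_{m-1}}{w_m}\longrightarrow1,\qquad \ag(\gamma)_m\longrightarrow\log2,\qquad \sum_{m\geq0}w_m=\infty.
\end{equation}
The first limit is immediate from regular variation. For the second, $g(\lambda t)/g(t)\to1/\lambda$ uniformly for $\lambda\in[\frac12,2]$ by~\cite[Theorem~1.5.2]{BGT}, so $\ag(\gamma)_m=\sum_{j\in\D_m}1/j+\op{o}(1)$. The third assertion follows from the second, because $\sum_j g(j)=\infty$.

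\subsection{Dyadic averages}
Let $B_g=(1-S_g)\ell_\infty$. A linear functional on $\ell_\infty$ is $S_g$-invariant exactly when it vanishes on $B_g$. The equation $(1-S_g)y=x$ means that $w_my_m=\sum_{k\leq m}w_kx_k$ for all $m$. Hence
\begin{equation}\label{eq:Bg}
 B_g=\Big\{x\in\ell_\infty;\ \sum_{k\leq m}w_kx_k=\op{O}(w_m)\Big\}.
\end{equation}
Suppose that $a_j=\op{O}(g(j))$. Then $\sum_{j\in\D_m}|a_j|=\op{O}(w_m)$, so $\ag(a)$ is bounded. This estimate also controls sums over incomplete blocks, and so~\eqref{eq:Bg} yields
\begin{equation}\label{eq:sums}
 \ag(a)\in B_g\ \Longleftrightarrow\ \sum_{j<N}a_j=\op{O}(Ng(N)).
\end{equation}

\subsection{Compact operators}
We denote by $\Diag(a)$ the operator $e_j\mapsto a_je_j$. As $\mu_n(\Diag(a))\leq\sup_{j\geq n}|a_j|$, we get from~\eqref{eq:Potter} that
\begin{equation}\label{eq:Diag}
 \|\Diag(a)\|_g\leq C\sup_{j\geq 0} g(j)^{-1}|a_j|.
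\end{equation}
We write $\equiv$ for congruence modulo $\Com(\sL_g)$. If $T\in\sL_g$ and $V$ is an isometry, then $VTV^*-T=[V,TV^*]$, so
\begin{equation}\label{eq:isometry}
 VTV^*\equiv T.
\end{equation}

Finally, we need the continuity of the non-zero eigenvalues of a compact operator, in the following form. If $f:\C\to\C$ is continuous and vanishes near $0$, then $T\mapsto\sum_jf(\lambda_j(T))$ is continuous on the compact operators for the operator norm. This follows from the stability of Riesz projections (see~\cite[Chapter~I]{GK} or~\cite[Lemma~2.1(1)]{Ka}).

\section{Eigenvalues and Diagonal Entries}\label{sec:diag}
This section contains the analytic part of the proof. Inner products are linear in the first variable.

\subsection{A consequence of Hadamard's inequality}
Hadamard's inequality says that the modulus of a determinant is at most the product of the Euclidean lengths of its columns.

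\begin{lemma}\label{lem:key}
Let $T$ be a Hilbert--Schmidt operator, $(\xi_j)$ an orthonormal basis, and $N\geq0$. Put
\[
 t_j=\langle T\xi_j,\xi_j\rangle,\qquad M=\sum_{j<N}\log\big(1+\|T\xi_j\|\big)+\frac12\sum_{j\geq N}\|T\xi_j\|^2 .
\]
Then, with $\lambda$ running over the eigenvalues of $T$ counted with multiplicity,
\begin{equation}\label{eq:key}
 \sum_{|\lambda|>1}\log|\lambda|+\frac12\bigg|\sum_{|\lambda|>1}\big(\lambda-1/\bar\lambda\big)-\sum_{j<N}t_j\bigg|\leq M.
\end{equation}
\end{lemma}

\begin{proof}
Both $\log|\lambda|$ and $\lambda-1/\bar\lambda$ vanish on the unit circle, so the left-hand side is norm-continuous in $T$. Compressing $T$ to the span of $\xi_0,\ldots,\xi_n$, or multiplying it by a number in $(0,1)$, does not increase $M$. We may therefore assume that $T$ is a finite matrix with no eigenvalue of modulus $1$.

Let $|z|=1$. We bound the columns of $1+zT$ by $\|\xi_j+zT\xi_j\|\leq1+\|T\xi_j\|$ for $j<N$, and by
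\[
 \|\xi_j+zT\xi_j\|^2=1+2\Re(zt_j)+\|T\xi_j\|^2\leq\exp\big(2\Re(zt_j)+\|T\xi_j\|^2\big)
\]
for $j\geq N$. Hadamard's inequality gives
\[
 \sum_\lambda\log|1+z\lambda|=\log|\det(1+zT)|\leq M+\Re\Big(z\sum_{j\geq N}t_j\Big).
\]
Since $\sum_jt_j=\sum_\lambda\lambda$, this says that
\[
 u(z):=M-\Re\Big(z\sum_{j<N}t_j\Big)+\sum_\lambda\big(\Re(z\lambda)-\log|1+z\lambda|\big)\geq0 .
\]

We now compute the Fourier coefficients $\hat u(k)=\frac1{2\pi}\int_0^{2\pi}u(e^{is})e^{-iks}\,ds$ for $k=0,1$. If $|\lambda|<1$, the power series of the logarithm shows that these two coefficients of $\log|1+z\lambda|$ are $0$ and $\lambda/2$, the same as those of $\Re(z\lambda)$. If $|\lambda|>1$, then $|1+z\lambda|=|\lambda|\,|1+z/\bar\lambda|$, so they are $\log|\lambda|$ and $1/(2\bar\lambda)$. Thus
\[
 \hat u(0)=M-\sum_{|\lambda|>1}\log|\lambda|,\qquad
 2\hat u(1)=\sum_{|\lambda|>1}\big(\lambda-1/\bar\lambda\big)-\sum_{j<N}t_j .
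\]
As $u\geq0$, we have $|\hat u(1)|\leq\hat u(0)$, which is~\eqref{eq:key}.
\end{proof}

\subsection{Adapted bases}
An orthonormal basis $(\xi_j)_{j\geq0}$ of $\sH$ is \emph{adapted} to $T\in\sL_g$ if $\|T\xi_j\|=\op{O}(g(j))$.

\begin{proposition}\label{prop:compare}
Suppose that $\|T\xi_j\|\leq Ag(j)$ for all $j$. Then, for all $N\geq0$,
\[
 |\lambda_N(T)|\leq CAg(N)\qquad\text{and}\qquad
 \bigg|\sum_{j<N}\lambda_j(T)-\sum_{j<N}\langle T\xi_j,\xi_j\rangle\bigg|\leq CA(N+1)g(N).
\]
\end{proposition}

\begin{proof}
We may take $A=1$. Write $\lambda_j=\lambda_j(T)$. By~\eqref{eq:K}, if $r\geq g(N)$, then Lemma~\ref{lem:key} applies to $T/r$ with $M\leq K(N+1)$.

Take $r=g(N)$. The first term of~\eqref{eq:key} gives $(N+1)\log^+(|\lambda_N|/r)\leq K(N+1)$, that is, $|\lambda_N|\leq e^Kg(N)$. Now take $r=e^Kg(N)$. The second term gives
\[
 \bigg|\sum_{|\lambda_j|>r}\big(\lambda_j-r^2/\bar\lambda_j\big)-\sum_{j<N}\langle T\xi_j,\xi_j\rangle\bigg|\leq2K(N+1)r.
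\]
Only indices $j<N$ occur in the first sum, because $|\lambda_N|\leq r$. That sum therefore differs from $\sum_{j<N}\lambda_j$ by $N$ terms, each of modulus at most $r$.
\end{proof}

\begin{lemma}\label{lem:basis}
Any two operators $T_1,T_2\in\sL_g$ have a common adapted basis, with $\|T_i\xi_j\|\leq C\|T_i\|_g\,g(j)$.
\end{lemma}

\begin{proof}
The Schmidt series of $T_i$ provides vectors $\eta^i_0,\eta^i_1,\ldots$ such that $T_i$ has norm at most $\mu_n(T_i)$ on the orthogonal complement of the first $n$ of them. Apply the Gram--Schmidt process to the list
\[
 \eta^1_0,\ \eta^2_0,\ e_0,\ \eta^1_1,\ \eta^2_1,\ e_1,\ \ldots,
\]
skipping any vector in the span of its predecessors. We get an orthonormal basis in which $\xi_j$ is orthogonal to the first $j$ vectors of the list. Hence $\|T_i\xi_j\|\leq\mu_{\lfloor j/3\rfloor}(T_i)\leq C\|T_i\|_g\,g(j)$.
\end{proof}

In particular, $|\lambda_j(T)|\leq C\|T\|_g\,g(j)$ for every $T\in\sL_g$, and so
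\begin{equation}\label{eq:bounded}
 \|\ag(\lambda(T))\|_\infty\leq C\|T\|_g .
\end{equation}

\section{Pietsch's Correspondence}\label{sec:Pietsch}
In this section we first describe all traces, and then single out the continuous and the positive ones.

\subsection{Spectral version}
Let $P_m$ be the orthogonal projection onto the span of the $e_j$ with $j\in\D_m$. By~\eqref{eq:Diag} we obtain a bounded linear map $D:\ell_\infty\to\sL_g$ by setting
\[
 D(x)=\sum_{m\geq0}g(2^m)x_mP_m=\sum_{m\geq0}2^{-m}w_mx_mP_m .
\]
We denote by $[x]$ the class of $x$ in $\ell_\infty/B_g$.

\begin{theorem}\label{thm:main}
The class $\Lambda(T):=[\ag(\lambda(T))]$ does not depend on the choice of $\lambda(T)$. The maps $\Lambda$ and $D$ induce mutually inverse linear isomorphisms
\[
 \sL_g/\Com(\sL_g)\simeq\ell_\infty/B_g .
\]
Consequently, $\ell\mapsto\varphi_\ell$ is a bijection from the $S_g$-invariant linear functionals onto the traces, with inverse $\varphi\mapsto\varphi\circ D$.
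\end{theorem}

\begin{proof}
\emph{Step 1: $\Lambda$ is linear, vanishes on $\Com(\sL_g)$, and satisfies $\Lambda(D(x))=[x]$.}
By Proposition~\ref{prop:compare} and~\eqref{eq:sums}, for every choice of $\lambda(T)$ and every basis $(\xi_j)$ adapted to $T$ we have
\begin{equation}\label{eq:diagonal}
 \Lambda(T)=\big[\ag\big((\langle T\xi_j,\xi_j\rangle)_{j\geq0}\big)\big].
\end{equation}
Thus $\Lambda$ is well defined. A basis adapted to $T_1$ and $T_2$ is adapted to their linear combinations, so $\Lambda$ is linear by Lemma~\ref{lem:basis}. If $U$ is unitary, then $UT$ and $TU$ have the same eigenvalues, so $\Lambda([U,T])=0$. Unitaries span the bounded operators, hence $\Lambda$ vanishes on $\Com(\sL_g)$. Finally, \eqref{eq:diagonal} with the basis $(e_j)$ gives $\Lambda(D(x))=[x]$.

\smallskip
\emph{Step 2: $D$ maps $B_g$ into $\Com(\sL_g)$.}
The isometries $V_1e_j=e_{2j+1}$ and $V_2e_j=e_{2j+2}$ satisfy
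\begin{equation}\label{eq:V}
 V_1P_mV_1^*+V_2P_mV_2^*=P_{m+1}.
\end{equation}
Together with~\eqref{eq:isometry} this gives $D(S_gx)=\frac12\big(V_1D(x)V_1^*+V_2D(x)V_2^*\big)\equiv D(x)$.

\smallskip
\emph{Step 3: every $T\in\sL_g$ is congruent to some $D(x)$.}
By linearity we may suppose that $T=T^*$. List orthonormal eigenvectors for the non-zero eigenvalues in the order of $\lambda(T)$, and alternate them with an orthonormal basis of $\ker T$ for as long as both lists last. This yields an adapted eigenbasis. By~\eqref{eq:isometry} we thus have $T\equiv\Diag(a)$, with $a$ real and $a_j=\op{O}(g(j))$. Subtracting the mean of $a$ on each block, we get
\[
 \Diag(a)-D(\ag(a))=\Diag(b),
\]
where $b$ is real, $b_j=\op{O}(g(j))$, and $\sum_{j\in\D_m}b_j=0$ for all $m$.

Reorder each block of $b$, choosing a negative term next whenever the running sum is positive, and a positive term whenever it is negative. This is possible because the block sums to zero. By~\eqref{eq:isometry} it does not change the class of $\Diag(b)$. The partial sums $s_j=b_0+\cdots+b_j$ now satisfy $|s_j|\leq\max_{k\in\D_m}|b_k|$ for $j\in\D_m$, so $\Diag(s)\in\sL_g$. With the isometry $Ve_j=e_{j+1}$ we obtain
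\[
 \Diag(b)=\Diag(s)-V\Diag(s)V^*\equiv0 .
\]

\smallskip
By Steps 2 and 3, $D$ induces a surjection $\ell_\infty/B_g\to\sL_g/\Com(\sL_g)$. By Step~1, $\Lambda$ induces a left inverse of it. The two maps are therefore inverse isomorphisms. The last assertion follows by taking algebraic duals.
\end{proof}

\subsection{Positive normalized traces}
A \emph{Banach limit} is a positive $S$-invariant functional $\theta$ on $\ell_\infty$ with $\theta(1)=1$. We write $\co$ for the space of null sequences.

\begin{lemma}\label{lem:bounded}
A bounded linear functional $\ell$ on $\ell_\infty$ is $S_g$-invariant if and only if it is $S$-invariant. In that case it vanishes on $\co$.
\end{lemma}

\begin{proof}
Let $\delta_m$ be the $m$-th unit sequence. Then $\sum_m|\ell(\delta_m)|\leq\|\ell\|$. If $\ell$ is $S$-invariant, then $\ell(\delta_m)$ is independent of $m$. If $\ell$ is $S_g$-invariant, then $\ell(\delta_m)/w_m$ is independent of $m$. Since $\sum_m w_m=\infty$, in both cases all the $\ell(\delta_m)$ are zero, and so $\ell$ vanishes on $\co$. By~\eqref{eq:w} the range of $S_g-S$ lies in $\co$, hence $\ell\circ S_g=\ell\circ S$.
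\end{proof}

\begin{theorem}\label{thm:positive}
In Theorem~\ref{thm:main}:
\begin{enumerate}
\item the positive traces correspond to the non-negative multiples of Banach limits;
\item the positive $g$-normalized traces correspond to the functionals $\theta/\log2$, with $\theta$ a Banach limit;
\item the continuous traces correspond to the bounded $S$-invariant functionals, and these are the linear combinations of Banach limits.
\end{enumerate}
\end{theorem}

\begin{proof}
The maps $T\mapsto\ag(\lambda(T))$ and $D$ preserve positivity, and they are bounded by~\eqref{eq:bounded} and~\eqref{eq:Diag}. Since $\ell=\varphi_\ell\circ D$, the trace $\varphi_\ell$ is positive (resp., continuous) exactly when $\ell$ is. Positive functionals on $\ell_\infty$ are bounded, with norm $\ell(1)$. Lemma~\ref{lem:bounded} thus gives (1) and the first half of~(3).

If $\theta$ is a Banach limit, then $\varphi_\theta(T_g)=\theta(\ag(\gamma))=\log2$ by~\eqref{eq:diagonal} and~\eqref{eq:w}. This gives (2).

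Lastly, $S$ induces an order automorphism of $\ell_\infty/\co$. By the uniqueness of the Jordan decomposition, the positive and negative parts of the real and imaginary parts of a bounded $S$-invariant functional are again $S$-invariant. This gives the second half of (3).
\end{proof}

\begin{remark}
For $\sL_{1,\infty}$ see~\cite{SSUZ}. A correspondence between continuous traces and bounded shift-invariant functionals, valid in the semi-finite setting, is due to Levitina--Usachev~\cite{LU}.
\end{remark}

\section{Spectral Characterization of Measurability}\label{sec:meas}
We now read off the two measurability criteria. A bounded sequence $x$ is said to \emph{almost converge} to $L$ when $\theta(x)=L$ for all Banach limits $\theta$.

\begin{theorem}\label{thm:strong}
An operator $T\in\sL_g$ is strongly measurable with integral $c$ if and only if $\ag(\lambda(T))$ almost converges to $c\log2$.
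\end{theorem}

\begin{proof}
By Theorem~\ref{thm:positive}(2), the values at $T$ of the positive $g$-normalized traces are precisely the numbers $\theta(\ag(\lambda(T)))/\log2$, with $\theta$ a Banach limit.
\end{proof}

\begin{theorem}\label{thm:hyper}
For $T\in\sL_g$ and $c\in\C$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $T$ is $g$-hypermeasurable with integral $c$;
\item[(ii)] $T-cT_g\in\Com(\sL_g)$;
\item[(iii)] $\sum_{j<N}\lambda_j(T)=c\sum_{j<N}g(j)+\op{O}(Ng(N))$.
\end{enumerate}
If $t^{-1}=\op{O}(g(t))$, then $\sum_{j<N}g(j)$ may be replaced by $G(N)$ in \textup{(iii)}.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:positive} there is a $g$-normalized trace $\varphi_0$. For any trace $\psi$, the trace $\psi+(1-\psi(T_g))\varphi_0$ is $g$-normalized, so the $g$-normalized traces span all traces. Thus (i) says that every trace vanishes on $T-cT_g$, which is (ii). By Theorem~\ref{thm:main} and~\eqref{eq:diagonal}, condition (ii) means that $\ag(\lambda(T)-c\gamma)\in B_g$. By~\eqref{eq:sums} this is (iii). The last assertion holds because $g$ is ultimately decreasing, so that $\sum_{j<N}g(j)=G(N)+\op{O}(1)$.
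\end{proof}

\appendix
\section{The Unweighted Shift}\label{app:shift}
This appendix shows that the weight in Theorem~\ref{thm:A} is needed. Let $B=(1-S)\ell_\infty$. This is the space of sequences with bounded partial sums, and its annihilator is the space of $S$-invariant functionals. The following example does not depend on Theorem~\ref{thm:main}.

\begin{example}\label{ex:counter}
Take $g(t)=(t+1)^{-1}\log(t+2)$, so that $w_m\sim m\log2$. The operators
\[
 T=\sum_{m\geq0}2^{-m}P_m\qquad\text{and}\qquad R=\sum_{m\geq0}(m+1)2^{-m}P_m
\]
belong to $\sL_g$. By~\eqref{eq:V} and~\eqref{eq:isometry},
\[
 T=R-\tfrac12\big(V_1RV_1^*+V_2RV_2^*\big)\in\Com(\sL_g).
\]
However, $\ag(\lambda(T))=(1/w_m)_{m\geq 0}$ has unbounded partial sums. Some linear functional $\ell$ on $\ell_\infty$ therefore vanishes on $B$ and equals $1$ on this sequence. Then $\ell$ is $S$-invariant and $\varphi_\ell(T)=1$, so $\varphi_\ell$ is not a trace.
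\end{example}

\begin{proposition}\label{prop:shift}
Put $\varepsilon_m=w_{m-1}/w_m-1$ for $m\geq1$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\sum_m|\varepsilon_m|<\infty$;
\item[(ii)] $B=B_g$, i.e., $S$ and $S_g$ have the same invariant functionals;
\item[(iii)] $\varphi_\ell$ is a trace for every $S$-invariant linear functional $\ell$.
\end{enumerate}
They imply that $w_m$ has a finite positive limit, and hence that $\sL_g=\sL_{1,\infty}$.
\end{proposition}

\begin{proof}
Note that $((S_g-S)x)_m=\varepsilon_mx_{m-1}$ for $m\geq1$. If (i) holds, then $w_0/w_m=\prod_{k=1}^m(1+\varepsilon_k)$ has a finite positive limit, so $\ell_1\subseteq B\cap B_g$ by~\eqref{eq:Bg}. As $S_g-S$ takes values in $\ell_1$, we get (ii). By Theorem~\ref{thm:main}, (ii) implies (iii).

Assume (iii), and let $\ell$ be $S$-invariant. If $x\in\ell_\infty$ is real and $g(2^m)x_m$ is non-increasing, then the diagonal of $D(x)$ is its eigenvalue sequence, so $\varphi_\ell(D(x))=\ell(x)$. Such sequences span $\ell_\infty$. Indeed, the sequence
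\[
 y_m=g(2^m)^{-1}\sum_{k\geq m}\big(g(2^k)+g(2^{k+1})\big)
\]
is bounded by~\eqref{eq:Potter}, and $y+x$ is of this kind for every real $x$ with $\|x\|_\infty\leq1$. Hence $\ell=\varphi_\ell\circ D$, which is $S_g$-invariant by Theorem~\ref{thm:main}. As $\ell$ was arbitrary, the range of $S_g-S$ lies in $B$. Taking $x_{m-1}=\op{sgn}\varepsilon_m$ shows that $(|\varepsilon_m|)$ has bounded partial sums, which is (i).
\end{proof}

\begin{remark}
The weight is lost in~\cite[Lemma~4.6]{PT}. There Pietsch's $\frac12S$-invariant functionals are transported to $\ell_\infty$ by the operator $Z_g$ of multiplication by $(g(2^m))_{m\geq0}$, and the conjugate $Z_g^{-1}(\frac12S)Z_g$ is $S_g$ rather than $S$.
\end{remark}

\end{document}
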